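\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{tht}{Theorem}[section]
\newtheorem{thl}[tht]{Lemma}
\newtheorem{thp}[tht]{Proposition}
\newcommand{\ang}{\mathbin{\triangleright}}
\newcommand{\U}{\mathcal U}
\newcommand{\Uk}{\mathcal U_{\mathfrak k}}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathsf m}
\newcommand{\p}{\mathsf p}
\newcommand{\ld}{\mathcal L^+(D)}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Invariant integration theory on the open orbits\\
of quantum bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

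\begin{abstract}
The trace formula of K\"ursten and Wagner for invariant integrals is extended
from the quantum $(n,1)$-matrix ball to the algebra
$\mathrm{Pol}(\mathfrak p^-)_q$ of every irreducible bounded symmetric domain,
and to every open orbit. The joint eigenvalues of the $K$-invariant elements in
arbitrary *-representations are determined. On the resulting algebra of finite
functions, all invariant integrals are classified. In rank $r$, the extremal
positive ones consist, up to normalization, of one integral on the bounded orbit
and a circle of integrals on each of the other $r$ open orbits. Their radial
parts are $q$-Selberg weights. The boundary orbits carry no invariant integral.

{\bf MSC-class:} 17B37, 47L60, 81R50
\end{abstract}

\section{Introduction}

Let $G_0/K$ be an irreducible bounded symmetric domain of rank $r$, realized as
the unit ball of a vector space $\mathfrak p^-$. The group $G_0$ has $r+1$ open
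orbits in the compact dual. The $k$-th orbit meets $\mathfrak p^-$ in the points
with $k$ singular values greater than $1$ and $r-k$ singular values smaller than
$1$. Each open orbit carries an invariant measure, unique up to a factor.
Sinel'shchikov and Vaksman \cite{SV1} deformed the polynomial functions on
$\mathfrak p^-$ into a module *-algebra $\X=\mathrm{Pol}(\mathfrak p^-)_q$. In
this paper, we determine what becomes of the $r+1$ measures.

The bounded orbit is well understood. It corresponds to the Fock representation,
and its invariant integral is a quantum trace, unique up to a factor; see
\cite{SSV1} for matrix balls and \cite{SV2,V2} for all domains. K\"ursten and
Wagner \cite{KW} went beyond the bounded orbit for $r=1$. In each faithful series
of representations of the quantum $(n,1)$-matrix ball, they expressed the action
by explicit operators and obtained an invariant integral as a trace. Their method
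is related to moment maps in \cite{OW}, and integrals on quantum complex
hyperbolic spaces are constructed in \cite{BS}. We know of no treatment of the
unbounded orbits of $\X$ for $r\ge2$, and of no classification of invariant
integrals outside the bounded orbit.

We prove the following for all irreducible domains, including the two exceptional
ones. First, the trace formula of \cite[Proposition 4.4]{KW} holds in every
admissible representation (Theorem \ref{trace}), and such representations exist
on every open orbit (Proposition \ref{exist}). Second, we find all joint
eigenvalues of the $K$-invariants of $\X$, with no regularity assumption on the
representation (Theorem \ref{spec}). Multiplying polynomials by finitely
supported functions on this spectrum gives an algebra $\cD$ of finite functions
which does not depend on the choice of a representation. The main result,
Theorem \ref{main}, lists all invariant integrals on $\cD$. The measure on each
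unbounded open orbit is replaced by a circle of positive integrals, and there are
no further ones. This also adds to the case $r=1$. Outside the ball, \cite{KW}
gives $n$ separate traces, and we show that on $\cD$ only the multiples of their
sum are invariant (Proposition \ref{ball}).

The method is continuation from the Fock representation. We compute how the
generators move between its $K$-types. The coefficients are rational functions,
so the resulting identities hold in all representations. Their signs restrict the
spectrum, and a separate construction shows that every remaining point occurs.

Several ingredients have predecessors. The coefficients of Proposition \ref{down}
deform those of Upmeier \cite{U} and form a difference operator of the kind
studied in \cite{Kn}. Related quantum eigenvalue formulas are known for classical
matrix spaces \cite{BKV,LSS}, and the induction over subdomains is used by Kamita
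\cite{Ka} for $b$-functions. Positive characters of a commutative subalgebra are
the basis of \cite{SS}. For the reflection equation algebra, De Commer and Moore
\cite{DM} found a two-sided spectrum with a circle parameter like ours. Invariant
states on compact quantum orbits are studied in \cite{DC2}, and the deformed
commutation relations of Lemma \ref{expand} occur in \cite{DC1,DN}. The radial
weight has the form of Askey's $q$-Selberg weight \cite{A}.

\section{Preliminaries}

\subsection{Algebraic preliminaries}

Let $0<q<1$. Let $\mathfrak g$ be a complex simple Lie algebra with simple roots
$\alpha_i$, $i\in I$, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Fix $l\in I$ such
that $\alpha_l$ has coefficient $1$ in the highest root. Set $J=I\setminus\{l\}$,
and let $\Phi$ be the set of positive roots involving $\alpha_l$. The half-sums
of the positive roots for $I$ and $J$ are denoted by $\delta$ and $\delta_J$, and
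$w_J$ is the longest element of the Weyl group of $J$.

Let $\U$ be the Hopf *-algebra $U_q(\mathfrak g)$ with
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
K_i^*=K_i,\quad E_i^*=\sigma_iK_iF_i,
\]
where $\sigma_l=-1$ and $\sigma_j=1$ for $j\in J$. We write
$K_\mu=\prod K_i^{\mu_i}$ for $\mu=\sum\mu_i\alpha_i$. The subalgebra $\Uk$ is
generated by the $K_\mu$ and by $E_j,F_j$, $j\in J$. In a module *-algebra,
$(X\ang f)^*=S(X)^*\ang f^*$. An {\it invariant integral} is a linear functional
$h$ with $h(X\ang f)=\varepsilon(X)h(f)$.

We use the braiding $c$ of weight $\Uk$-modules for which $c(v\otimes w)$ equals
$q^{(\mathrm{wt}\,v,\mathrm{wt}\,w)}w\otimes v$ plus terms in which $w$ is raised
and $v$ is lowered. In the tensor product of simple modules with lowest weights
$\mu,\mu'$, the square of $c$ acts on a component with lowest weight $\nu$ as
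\begin{equation}\label{cas}
q^{C(\nu)-C(\mu)-C(\mu')},\qquad C(\mu)=(\mu,\mu-2\delta_J).
\end{equation}
See \cite{J,KS} for these facts.

Let $\gamma_1=\alpha_l,\gamma_2,\dots,\gamma_r$ be Harish-Chandra's strongly
orthogonal long roots, each the lowest element of $\Phi$ orthogonal to its
predecessors. Let $a\ge1$ and $b\ge0$ be the characteristic multiplicities of the
domain, with $a=2$ if $r=1$. For $m\times n$ matrices, $m\le n$, one has
$(r,a,b)=(m,2,n-m)$. Put
\[
Q=q_l^2,\qquad t=Q^{a/2},\qquad \kappa=1+a(r-1)+b .
\]
We write $(w;Q)_n=(w;Q)_\infty/(wQ^n;Q)_\infty$ for $n\in\Z$. Partitions have at
most $r$ parts, and $e_i$ denotes the $i$-th unit vector. The following facts are
classical \cite{FK,Sch,U}; see also \cite[Section 2]{Ka}.

\begin{description}
\item[(C1)] The support $I_k\subset I$ of $\gamma_k$ defines a subdomain of tube
type and rank $k$, with strongly orthogonal roots $\gamma_1,\dots,\gamma_k$ and,
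for $k\ge2$, the same $a$. The weight $\gamma_1+\dots+\gamma_k$ is orthogonal to
$\alpha_j$ for $j\in I_k\cap J$. Moreover, $(\delta,\gamma_k^\vee)=1+a(k-1)$ and
$(2\delta-2\delta_J,\alpha_l^\vee)=\kappa+1$.
\item[(C2)] $\C[\mathfrak p^-]$ is the multiplicity free sum of the modules with
lowest weights $\sum\lambda_i\gamma_i$, $\lambda$ a partition. With
$n_i=\lambda_i+\frac a2(r-i)$, the non-constant factors in the numerator of
Weyl's dimension formula are $\frac12(\alpha_l,\alpha_l)$ times the factors of
\[
\prod_i\prod_{s=1}^b(n_i+s)\ \prod_{i<j}\Big((n_i-n_j)
\prod_{s=1}^{a-1}\big(n_i-n_j+s-\tfrac a2\big)\Big).
\]
\end{description}

The facts we need about $\X$ are in \cite{KMT,SV1,SV2} and \cite[Section 1]{V1}.

\begin{description}
\item[(Q1)] $\cP=\C[\mathfrak p^-]_q$ is a quadratic $\U$-module algebra without
zero divisors. It is generated by a simple $\Uk$-module $V$ with weight basis
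$z_\beta$, $\beta\in\Phi$, and has the classical character. Hence
$\cP=\bigoplus_\lambda\cP_\lambda$ as in (C2). The lowest vector
$z=z_{\alpha_l}$ is normalized by $F_l\ang z=q_l^{1/2}$.
\item[(Q2)] $\X=\cP\otimes\cP^*$ is a $\U$-module *-algebra whose cross relations
are given by the $R$-matrix. Take the $z_\beta$ of equal length for the invariant
inner product, and write $c(z_\gamma\otimes z_{\beta'})=\sum
c_{\gamma\beta'}^{\beta\gamma'}z_\beta\otimes z_{\gamma'}$. Then
\begin{equation}\label{wick}
z_\beta^*z_\gamma=(1-Q)\delta_{\beta\gamma}
+\sum_{\beta',\gamma'}c_{\gamma\beta'}^{\beta\gamma'}z_{\gamma'}z_{\beta'}^* .
\end{equation}
\item[(Q3)] The Fock representation of $\X$ on $\cP$, determined by left
multiplication and $z_\beta^*(1)=0$, is a faithful *-representation for a
positive definite $\Uk$-invariant inner product.
\end{description}

Thus $\X\subset\mathrm{End}\,\cP$, and $\Uk$ acts on $\X$ by the adjoint action.
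Let $\m$ be the multiplication of $\cP$, and put
$\partial f=(1-Q)^{-1}\sum_\beta z_\beta\otimes z_\beta^*(f)$. This map is
$\Uk$-linear, being the adjoint of $\m:V\otimes\cP\to\cP$. Iterating \eqref{wick}
gives
\begin{equation}\label{leib}
\partial(fg)=\partial(f)(1\otimes g)+(1\otimes\m)(c\otimes1)(f\otimes\partial g).
\end{equation}
In particular, $z^*(fg)=z^*(f)g+(K_lf)z^*(g)$. Both $V\cP_\lambda$ and
$\cP_\lambda V$ lie in $\bigoplus_i\cP_{\lambda+e_i}$, because the $\gamma_i$ are
the only elements of $\Phi$ in the lattice they span.

Put $\Phi_k=\Phi\cap\sum_{i\in I_k}\Z\alpha_i$. The relations \eqref{wick} with
$\beta,\gamma\in\Phi_k$ involve only roots in $\Phi_k$ and are those of the
$k$-th subdomain. Now $\cP$ is the tensor algebra of $V$ modulo the radical of
the form determined by \eqref{wick}. So the subalgebra $\cP^{(k)}$ generated by
the $z_\beta$, $\beta\in\Phi_k$, is the Fock space of the algebra $\X^{(k)}$ of
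that subdomain. By weights, $\cP^{(k)}_\lambda\subset\cP_\lambda$, and
$z_\beta^*$ annihilates $\cP^{(k)}$ for $\beta\notin\Phi_k$. By (C1), the space
$\cP^{(k)}_{1^k}$ is spanned by a single vector $\psi_k$.

\begin{thl}\label{inner}
Let $A=-q_l^{1/2}(1-Q)^{-1}z$. For all $f\in\X$,
\begin{equation}\label{El}
E_l\ang f=Af-(K_l\ang f)A,\qquad
F_l\ang f=Q\big(fA^*-A^*(K_l^{-1}\ang f)\big).
\end{equation}
\end{thl}
\pf Let $Yf$ be the difference of the two sides of the first formula. Then
$Y(fg)=Y(f)g+(K_l\ang f)Y(g)$. We have
$E_l\ang z_\beta^*=q_l^{-3/2}\delta_{\beta\alpha_l}$ and
$z_\beta^*z=q^{(\beta,\alpha_l)}zz_\beta^*+(1-Q)\delta_{\beta\alpha_l}$, so
$Yz_\beta^*=0$. Apply $Y$ to \eqref{wick} and let the result act on $1\in\cP$.
This shows that every $z_\beta^*$ annihilates $Yz_\gamma$, which is an element of
$\cP$ of degree $2$. Hence $Yz_\gamma=0$, and $Y=0$. The second formula follows
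by taking adjoints. \qed

\begin{thl}\label{tau}
There is an isometric linear involutive anti-automorphism $\tau$ of $\cP$ which
preserves each $\cP_\lambda$ and acts on weights by $w_J$.
\end{thl}
\pf Write $w_J\alpha_j=-\alpha_{j'}$. The assignments $E_j\mapsto q_j^{-1}F_{j'}$,
$F_j\mapsto q_jE_{j'}$, $K_\mu\mapsto K_{w_J\mu}$ define an involutive
*-automorphism $\vartheta$ of $\Uk$. It reverses the coproduct and preserves
characters. So there is an involution $\tau$ of $V$ with
$\tau X=\vartheta(X)\tau$. Its anti-multiplicative extension to the tensor
algebra satisfies the same relation and hence preserves isotypic components. The
weights of $V$ are simple, so $V\otimes V$ is multiplicity free. Therefore $\tau$
preserves the quadratic relations and descends to $\cP$. On $\cP_\lambda$, it
multiplies the invariant norm by a constant, which is $1$ since $\tau^2=1$. \qed

\subsection{Operator theoretic preliminaries}

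For a pre-Hilbert space $D$, let $\ld$ be the *-algebra of operators on $D$
having an adjoint on $D$. A *-representation is a unital *-homomorphism into some
$\ld$. An O*-algebra is a unital *-subalgebra $\fA\subset\ld$. As in \cite{KW},
$\mathbb B_1(\fA)$ consists of those $g\in\ld$ for which $\bar g$ and $\bar g^*$
map the completion of $D$ into $D$ and $\overline{fgf'}$ is of trace class for
all $f,f'\in\fA$. Its finite rank elements form $\mathbb F(D)$. Both are
*-algebras and $\fA$-bimodules, and $\tr\overline{fg}=\tr\overline{gf}$ for
$f\in\fA$, $g\in\mathbb B_1(\fA)$ \cite[Section 5.1]{S}.

Let $\cZ$ be the algebra of $\Uk$-invariants in $\X$. The projection
$\EE:\X\to\cZ$ along the other isotypic components is a $\cZ$-bimodule map.

\begin{thl}\label{sos}
Let $v\neq0$ be a joint eigenvector of $\cZ$ in a *-representation, with
character $\chi$. Then $\chi(\EE(f^*f))\ge0$ for all $f\in\X$, and equality
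implies $fv=0$.
\end{thl}
\pf The action of $\Uk$ comes from a coaction of a compact quantum group. Write
the coaction as $f\mapsto\sum f_j\otimes u_j$ with $u_j$ orthonormal for the Haar
state. Then $\EE(f^*f)=\sum f_j^*f_j$ and $f=\sum\varepsilon(u_j)f_j$. Both
claims follow. \qed

\section{Quantum bounded symmetric domains}

\subsection{Algebraic relations}

For $x=(x_1,\dots,x_r)$, let $T_ix$ be obtained by multiplying $x_i$ by $Q$, and
put $\p(x)=x_1+\dots+x_r$. To a partition we attach the point $x(\lambda)$ with
coordinates $Q^{\lambda_i}t^{r-i}$. These points are Zariski dense. Classically,
$1-x_i$ corresponds to a squared singular value. Define
\begin{align*}
d_i(x)&=t^{1-r}(1-x_i)\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j},\qquad
u_i(x)=Q^{-\kappa}(1-Q^{b+1}x_i)\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j},\\
W(x)&=\prod_i|x_i|^{-\kappa}(Qx_i;Q)_b\ \prod_{i<j}\Big(|x_i-x_j|
\prod_{s=1}^{a-1}\big|x_i-Q^{s-a/2}x_j\big|\Big).
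\end{align*}
Cancellation of factors gives
\begin{equation}\label{bal}
|W(T_ix)\,d_i(T_ix)|=|W(x)\,u_i(x)| ,
\end{equation}
and partial fractions give
\begin{align}
t^{r-1}(1-t)\sum_i\frac{d_i(x)}{w-x_i}
&=\frac{1-w}w\prod_j\frac{w-tx_j}{w-x_j}-\frac{t^r}w+1,\label{gd}\\
Q^\kappa(t-1)\sum_i\frac{u_i(x)}{w-x_i}
&=\frac{1-Q^{b+1}w}w\prod_j\frac{tw-x_j}{w-x_j}-\frac1w+Q^{b+1}t^r.\label{gu}
\end{align}
In particular, $\sum_id_i(x(\lambda))=\sum_it^{1-i}(1-Q^{\lambda_i})$. Let
$P_\lambda$ be the projection onto $\cP_\lambda$, with $P_\lambda=0$ if $\lambda$
is not a partition.

\begin{thp}\label{down}
The operator $\sum_\beta z_\beta P_{\lambda-e_i}z_\beta^*$ acts on $\cP_\lambda$
as the scalar $d_i(x(\lambda))$.
\end{thp}
\pf By Schur's lemma it acts as a scalar $D_i(\lambda)\ge0$. Let $\ell(\lambda)$
be the eigenvalue of $L=\m\partial$, so that $\sum_iD_i=(1-Q)\ell$. If $\lambda$
has at most $k$ parts, these numbers can be computed in $\cP^{(k)}$. Also, for
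$\lambda_r=0$ and $i<r$, the value $d_i(x(\lambda))$ is the same in ranks $r$ and
$r-1$. Using induction on $r$, we may therefore assume that the domain is of tube
type and that the claim holds when $\lambda_r=0$.

{\it Step 1.} The element $\psi=\psi_r$ is central in $\cP$; we recall the
argument of \cite{Ka}. The products $\psi z$ and $z\psi$ are lowest weight
vectors of the same weight. Hence $\psi v=\zeta v\psi$ for all $v\in V$ and some
$\zeta\in\C$. As $\psi$ commutes with itself, $\zeta^r=1$. Let $n$ be maximal
with $z^{*n}(\psi)\ne0$. By the Leibniz rule, $z^{*(n+1)}$ maps both $\psi z$ and
$z\psi$ to positive multiples of $z^{*n}(\psi)$. So $\zeta=1$.

The braiding of $\psi$ with $\cP_\lambda$ is $Q^{|\lambda|}$ times the flip. Thus
\eqref{leib} gives
\begin{equation}\label{left}
\partial(\psi f)=\partial(\psi)(1\otimes f)+Q(1\otimes\psi)\partial f .
\end{equation}
Applying $\m$, we get $\ell(\lambda+1^r)=\ell(1^r)+Q\ell(\lambda)$. Consequently,
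\begin{equation}\label{ell}
(1-Q)\ell(\lambda)=\sum_i\xi_i(1-Q^{\lambda_i}),
\end{equation}
where $\xi_i=t^{1-i}$ for $i<r$ and $\xi_r$ is real. If $r=1$, then $\xi_1=1$ and
the proof is complete. Let $r>1$.

{\it Step 2.} By \eqref{leib}, $L(fv)=L(f)v+\m c(f\otimes v)$ for $v\in V$. Let
$\Theta$ act on $\cP_\lambda$ as
$\theta_\lambda=\prod_i\xi_i^{\lambda_i}Q^{\lambda_i(\lambda_i-1)/2}$. By
\eqref{ell}, $\theta_{\lambda+e_i}=(\ell(\lambda+e_i)-\ell(\lambda))\theta_\lambda$.
Hence $\Theta(fv)=\m c(\Theta f\otimes v)$. The braided opposite product $\m c$
is associative, so $\Theta$ is a homomorphism from $(\cP,\m)$ to $(\cP,\m c)$.
This means that
\begin{equation}\label{theta}
\theta_\lambda\theta_\mu P_\nu\m c=\theta_\nu P_\nu\m
\quad\mbox{on }\cP_\lambda\otimes\cP_\mu .
\end{equation}
Take $\nu=1^r$ and $\{\lambda,\mu\}=\{1^{r-1},e_1\}$, in both orders. Then
$P_\nu\m c^2=\xi_r^2P_\nu\m$, and $P_\nu\m\ne0$ because $V$ generates $\cP$. By
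\eqref{cas} and (C1),
\[
\xi_r^2=q^{-(2\delta,\gamma_r-\gamma_1)}=t^{2-2r}.
\]

{\it Step 3.} Let $f\in\cP_\lambda$, and note that
$\partial\psi\in V\otimes\cP_{1^{r-1}}$. Naturality of $c$ gives
$(1\otimes c)(c\otimes1)(f\otimes\partial\psi)=Q^{|\lambda|}\partial\psi\otimes f$.
So \eqref{leib} yields
\begin{equation}\label{right}
\partial(f\psi)=(1\otimes\psi)\partial f
+Q^{|\lambda|}(1\otimes\m c^{-1})(\partial\psi\otimes f).
\end{equation}
Let $i<r$, and suppose that $\nu=\lambda+1^r-e_i$ is a partition. Apply
$\m(1\otimes P_\nu)$ to \eqref{left} and \eqref{right}. By \eqref{theta}, the
term containing $\partial\psi$ in \eqref{right} becomes $\eta_i$ times the
corresponding term in \eqref{left}, where
\[
\eta_i=Q^{|\lambda|}\theta_\lambda\theta_{1^{r-1}}/\theta_\nu
=Q^{\lambda_i}\xi_i/\xi_r,\qquad|\eta_i|<1 .
\]
Eliminating this term, we obtain
\begin{equation}\label{shift}
(1-\eta_i)D_i(\lambda+1^r)=(1-Q\eta_i)D_i(\lambda).
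\end{equation}
If $\nu$ is not a partition, both sides of \eqref{shift} are zero.

Now take $\lambda=(M,\dots,M,0)$ and let $M\to\infty$. The $D_i(\lambda)$ are
bounded by \eqref{ell}, so $D_i(\lambda+1^r)-D_i(\lambda)\to0$ for $i<r$. Since
$D_r(\lambda)=0$, \eqref{ell} gives $D_r(\lambda+1^r)\to(1-Q)\xi_r$. Thus
$\xi_r\ge0$, whence $\xi_r=t^{1-r}$ and $\eta_i=x_i(\lambda)$. The functions
$d_i(x(\lambda))$ also satisfy \eqref{shift}, which proves the claim for $i<r$.
The case $i=r$ follows from \eqref{ell}. \qed

\noindent{\bf Remark.} Formula \eqref{ell}, with $\xi_i=t^{1-i}$, now holds for
every domain. So does \eqref{theta}, whose derivation used only \eqref{leib} and
\eqref{ell}.
\medskip

By Schur's lemma and (Q3), an element of $\cZ$ is determined by its eigenvalues
on the $\cP_\lambda$. We regard it as a function of $x(\lambda)$. Let $\cZ_n$ be
the space of invariants of degree at most $n$ in the $z_\beta$ and in the
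$z_\beta^*$.

\begin{thp}\label{rad}
\begin{enumerate}
\item[\rm(i)] $\cZ$ is the algebra of symmetric polynomials in $x_1,\dots,x_r$,
and $\cZ_n$ consists of those of degree at most $n$.
\item[\rm(ii)] There is $c_1>0$ such that
$\tr(fP_\lambda K_{2\delta}^{-1})=c_1W(x(\lambda))\,\EE(f)(x(\lambda))$ for all
$f\in\X$ and all $\lambda$.
\item[\rm(iii)] There is $c_0>0$ such that, for all $\phi\in\cZ$,
\[
\EE(z\phi z^*)=c_0\sum_id_i(x)\phi(T_i^{-1}x),\qquad
\EE(z^*\phi z)=c_0Q\sum_iu_i(x)\phi(T_ix).
\]
\item[\rm(iv)] In any *-representation, $z_\beta$ maps a joint eigenvector of
$\cZ$ with eigenvalue $x$ to a sum of joint eigenvectors with eigenvalues $T_ix$.
The same holds for $z_\beta^*$ and $T_i^{-1}x$.
\end{enumerate}
\end{thp}
\pf (i): The map $\phi\mapsto\sum_\beta z_\beta\phi z_\beta^*$ sends $\cZ_n$ into
$\cZ_{n+1}$. By Proposition \ref{down}, it equals
$\phi\mapsto\sum_id_i(x)\phi(T_i^{-1}x)$. Taking $\phi=1$ gives $\p\in\cZ_1$.
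Taking powers of $\p$ and using $\p(T_i^{-1}x)-\p(x)=(Q^{-1}-1)x_i$ gives
$\sum_id_ix_i^n\in\cZ_{n+1}$. By \eqref{gd}, these are symmetric polynomials
whose leading parts are non-zero multiples of the coefficients of
\[
\prod_j\frac{w-tx_j}{w-x_j}
=\exp\sum_{n\ge1}\frac{1-t^n}n(x_1^n+\dots+x_r^n)w^{-n}.
\]
These coefficients generate the symmetric polynomials. By induction, $\cZ_n$
contains all symmetric polynomials of degree at most $n$. Equality holds because
$\dim\cZ_n$ is the number of partitions of size at most $n$, by (Q1) and (Q2).

(ii): The quantum trace on $\cP_\lambda$ is $\Uk$-invariant, so it suffices to
take $f=1$. By (C1), the left-hand side is then $Q^{-(\kappa+1)|\lambda|/2}$
times the quantum dimension. Up to a constant, the latter is obtained by
replacing each factor $n$ in (C2) by $Q^{-n/2}-Q^{n/2}$. The result is a positive
multiple of $W(x(\lambda))$.

(iii): The invariants in $V\otimes V^*$ are the multiples of
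$\sum z_\beta\otimes z_\beta^*$. Hence
$\EE(z\phi z^*)=c_0\sum_\beta z_\beta\phi z_\beta^*$, and $c_0>0$ by Lemma
\ref{sos}. This is the first formula. Since
$K_{2\delta}^{-1}z=Q^{-1}zK_{2\delta}^{-1}$, every finite rank operator $g$ of
the form $P_\lambda fP_\mu$ satisfies
\begin{equation}\label{kms0}
\tr(zgK_{2\delta}^{-1})=Q^{-1}\tr(gzK_{2\delta}^{-1}).
\end{equation}
Take $g=P_\lambda z^*P_{\lambda+e_i}$. Then (ii), \eqref{bal} and the first
formula give the second. Here $d_i,u_i\ge0$ at the points $x(\lambda)$, and
$u_i(x(\lambda))=0$ if $\lambda+e_i$ is not a partition.

(iv): For $\phi\in\cZ$, write $\prod_i(w-\phi(T_ix))=\sum_jw^j\phi_j(x)$, where
$\phi_j\in\cZ$. The identity $\sum_j\phi^jz_\beta\phi_j=0$ holds on $\cP$ and
hence in $\X$. If $v$ has eigenvalue $x$, it gives
$\prod_i(\phi-\phi(T_ix))z_\beta v=0$. Since $\cZ$ is generated by finitely many
commuting hermitian elements, $\cZ z_\beta v$ is finite dimensional and
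diagonalizable, with the stated eigenvalues. The proof for $z_\beta^*$ is the
same. \qed

Let $\mathsf S$ be the semigroup of all $\mu$ in the root lattice for which the
operator $K_{2\mu}$ on $\cP$ belongs to $\X$.

\begin{thl}\label{cartan}
$\mathsf S$ generates the root lattice. The algebra
$\X_{\rm loc}\subset\mathrm{End}\,\cP$ obtained by inverting the $K_{2\mu}$,
$\mu\in\mathsf S$, contains the operators $E_j$, $j\in J$.
\end{thl}
\pf Put $\tilde z=Lz-zL\in\X$. By \eqref{theta},
$\tilde z(f)=\m c(z\otimes f)=(K_lf)z$. The Leibniz rule gives
$z^*\tilde z-Q\tilde zz^*=(1-Q)K_l^2$, so $\alpha_l\in\mathsf S$. Suppose that
$\mu\in\mathsf S$, $j\in J$ and $(\mu,\alpha_j)\ne0$. Then
$E_j\ang K_{2\mu}=(1-q^{2(\mu,\alpha_j)})E_jK_{2\mu}$, so $E_jK_{2\mu}\in\X$. From
\begin{equation}\label{EE}
q_j^2E_jE_j^*-E_j^*E_j=(K_j^2-1)/(q_j-q_j^{-1})
\end{equation}
it follows that $(K_j^2-1)K_{4\mu}\in\X$, that is, $2\mu+\alpha_j\in\mathsf S$.
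Both assertions follow because the Dynkin diagram is connected. \qed

\subsection{Representations of the *-algebra $\X$}

We call a *-representation $\pi:\X\to\ld$ {\it admissible} if there are signs
$\epsilon_i$ and commuting invertible operators $\rho_i\in\ld$, $i\in I$, such
that all $\rho_\mu=\prod\rho_i^{\mu_i}$ are positive and
\[
\rho_i\pi(f)\rho_i^{-1}=\pi(K_i\ang f)\quad(f\in\X),\qquad
\pi(K_{2\mu})=\prod_i(\epsilon_i\rho_i^2)^{\mu_i}\quad(\mu\in\mathsf S).
\]
The first proposition provides such representations on all unbounded open orbits.

\begin{thp}\label{exist}
Let $1\le k\le r$ and $s<0$. There is an admissible *-representation generated by
a joint eigenvector of $\cZ$ with eigenvalue
\[
x^s=(st^{r-1},\dots,st^{r-k},t^{r-k-1},\dots,t,1).
\]
\end{thp}
\pf {\it Step 1.} We first work in $\X^{(k)}$ and write $\psi=\psi_k$. Put
$\omega^s(g)=\EE(g)(st^{k-1},\dots,st,s)$. This is a polynomial in $s$. For
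$s=Q^N$, it is the vector state of $\psi^N$, by Proposition \ref{rad}(ii). We
show that $\omega^s$ is positive for $s<0$.

The element $\psi\psi^*\in\cZ_k$ vanishes on $\cP_\lambda$ when $\lambda_k=0$. By
Proposition \ref{rad}(i), it equals $c_2\prod_i(1-x_i)$ with $c_2>0$. Hence
$\psi^*\psi=c_2\prod_i(1-Qx_i)$. Iterating \eqref{left} gives
\[
z_\beta^*(\psi^Nf)=\frac{1-Q^N}{1-Q}\,\psi^{N-1}z_\beta^*(\psi)f
+Q^N\psi^Nz_\beta^*(f).
\]
So for each $g\in\X^{(k)}$, there are $n\in\N$ and finitely many polynomials
$g_\lambda(s)$ with values in $\cP^{(k)}_\lambda$ such that
$g(\psi^N)=\psi^{N-n}\sum_\lambda g_\lambda(Q^N)$ for $N\ge n$. Computing norms
with the formula for $\psi^*\psi$, we obtain
\[
\omega^s(g^*g)=c_2^{-n}\sum_\lambda\|g_\lambda(s)\|^2
\prod_{i=1}^k\frac{(sQt^{k-i};Q)_{\lambda_i-n}}{(Qt^{k-i};Q)_{\lambda_i}}
\]
for $s=Q^N$. Both sides are rational in the real variable $s$. The identity thus
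holds for $s<0$, where all terms are non-negative.

{\it Step 2.} Let $\cP'\subset\cP$ be the joint kernel of the $z_\beta^*$,
$\beta\in\Phi_k$. Multiplication $\cP^{(k)}\otimes\cP'\to\cP$ is isometric by
\eqref{wick}. It is onto by induction on the degree, since
$\cP=\cP'\oplus\sum_{\beta\in\Phi_k}z_\beta\cP$. Choose an orthonormal basis
$(\chi_j)$ of weight vectors of $\cP'$ with $\chi_0=1$. Let $\tau$ and $\tau_k$
be given by Lemma \ref{tau} for $\cP$ and $\cP^{(k)}$. Then
$\iota=\tau\tau_k:\cP^{(k)}\to\cP$ is an isometric homomorphism, and
\[
\cP=\bigoplus_j\tau(\chi_j)\,\iota(\cP^{(k)})
\]
is an orthogonal sum of isometric copies of $\cP^{(k)}$. Write
$z_\beta\tau(\chi_j)=\sum_i\tau(\chi_i)\iota(g_{ij})$ with $g_{ij}\in\cP^{(k)}$.
Then $z_\beta$ acts on this sum by the matrix $(g_{ij})$.

Define the height of a weight as the sum of its coefficients outside $I_k$. The
space $\cP'$ has the character of a polynomial ring on $\Phi\setminus\Phi_k$, so
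only finitely many $\chi_j$ have a given height. If $g_{ij}\ne0$, the heights of
$\chi_i$ and $\chi_j$ differ by that of $\tau(z_\beta)$. Hence $(g_{ij})$ has
finite rows and columns. We obtain a *-homomorphism $f\mapsto(f_{ij})$ from $\X$
into such matrices over $\X^{(k)}$.

The functional $\varphi_s(f)=\omega^s(f_{00})$ is polynomial in $s$. It is
positive for $s<0$, because $(f^*f)_{00}=\sum_jf_{j0}^*f_{j0}$. For $s=Q^N$, it
is the vector state of $\iota(\psi_k^N)\in\cP_{(N^k)}$, which has weight $N\eta$
with $\eta=w_J(\gamma_1+\dots+\gamma_k)$. The numbers
$n_i=2(\alpha_i,\eta)/(\alpha_l,\alpha_l)$ are integers. The identities
\[
\varphi_s(f\phi)=\phi(x^s)\varphi_s(f)\quad(\phi\in\cZ),\qquad
\varphi_s(fK_{2\mu})=s^{\sum\mu_in_i}\varphi_s(f)\quad(\mu\in\mathsf S)
\]
hold for $s=Q^N$ and therefore for $s<0$. So the cyclic vector $v$ of the GNS
representation of $\varphi_s$ is a joint eigenvector of all these elements. By
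Lemma \ref{cartan}, the spaces $\X_\nu v$ are mutually orthogonal, where $\X_\nu$
is the weight space of $\X$. Let $\rho_i$ act on $\X_\nu v$ as
$|s|^{n_i/2}q^{(\alpha_i,\nu)}$, and put $\epsilon_i=(-1)^{n_i}$. This shows
admissibility. \qed

From now on, points $x$ are taken modulo permutations. For $0\le k\le r$ and
$s<0$, let $\Sigma_{k,s}$ be the set of points
\[
x_i=sQ^{\lambda_i}t^{r-i}\quad(i\le k),\qquad x_i=Q^{\lambda_i}t^{r-i}\quad(i>k),
\]
with integers $\lambda_1\ge\dots\ge\lambda_k$ and
$\lambda_{k+1}\ge\dots\ge\lambda_r\ge0$. We call these sets {\it lattices}. The
lattice $\Sigma_0=\Sigma_{0,s}$ consists of the $x(\lambda)$. For $k\ge1$, the
lattices are parametrized by the class of $s$ in the circle
$(-\infty,0)/Q^{\Z}$. Distinct lattices are disjoint.

Inspection of the factors shows the following for a point $x$ of a lattice
$\Sigma$. Its coordinates are distinct, $W(x)>0$, $d_i(x),u_i(x)\ge0$, and
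\begin{equation}\label{edges}
d_i(x)>0\iff T_i^{-1}x\in\Sigma,\qquad u_i(x)>0\iff T_ix\in\Sigma .
\end{equation}
Any two points of $\Sigma$ are joined by steps $T_i^{\pm1}$ inside $\Sigma$.

Let $\Omega\subset\C^r/S_r$ be the set of joint eigenvalues of $\cZ$ in all
*-representations of $\X$. Put $\omega_x(f)=\EE(f)(x)$. By Lemma \ref{sos} and
the GNS construction, $x\in\Omega$ if and only if $\omega_x$ is positive. In
particular, $\Omega$ is closed.

Let $M$ be the direct sum of the GNS representations of the $\omega_x$,
$x\in\Omega$, with cyclic vectors $v_x$. By Proposition \ref{rad}(iv), $\cZ$ is
diagonalizable on $M$. Let $P_x$ be its eigenprojections, and define
$d(x,x'),u(x,x')\ge0$ by
\[
\|P_{x'}z^*v_x\|^2=c_0\,d(x,x'),\qquad\|P_{x'}zv_x\|^2=c_0Q\,u(x,x').
\]
Apply Proposition \ref{rad}(iii) to the powers of $\p$. It follows that, for each
$x\in\Omega$, the right-hand sides of \eqref{gd} and \eqref{gu} equal
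\begin{equation}\label{meas}
t^{r-1}(1-t)\sum\frac{d(x,T_i^{-1}x)}{w-x_i}\qquad\mbox{and}\qquad
Q^\kappa(t-1)\sum\frac{u(x,T_ix)}{w-x_i},
\end{equation}
respectively, where the sums run over the distinct values $x_i$. If the
coordinates are distinct, then $d(x,T_i^{-1}x)=d_i(x)$ and $u(x,T_ix)=u_i(x)$.

\begin{tht}\label{spec}
The points of $\Omega$ with no zero coordinate form the union of the lattices,
and $\Omega$ is the closure of this union.
\end{tht}
\pf By Proposition \ref{exist}, $\Omega$ contains $x^s$ for every $s<0$. Each
point of $\Sigma_{k,s}$, $k\ge1$, is reached from some $x^{sQ^{-N}}$ by steps
$T_i$ inside the lattice. So $\Omega$ contains $\Sigma_{k,s}$ by \eqref{edges}.
It also contains $\Sigma_0$, and hence the closure of the union.

Conversely, let $x\in\Omega$, and put
\[
H(w)=\frac{1-w}w\prod_j\frac{w-tx_j}{w-x_j}.
\]
By \eqref{meas}, every non-zero pole $x_i$ of $H$ is simple, has positive
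residue, and satisfies $T_i^{-1}x\in\Omega$. Since $\p$ is real on $\Omega$, the
poles are real. A non-real coordinate of maximal modulus would be a pole, so $x$
is real.

Let $v_1\ge v_2\ge\dots$ be the positive coordinates, and put $v_0=1/t$. We claim
that $v_{j+1}\le tv_j$ for all $j\ge0$. Otherwise, let $j$ be minimal with
$v:=v_{j+1}>tv_j$. In $[v,\infty)$, the numerator of $H$ has exactly the $j$
simple zeros $tv_0,\dots,tv_{j-1}$. One of them can equal $v$ only if $v_j=v$.
Hence $v$ is a pole. As this pole is simple, the denominator has exactly $j+1$
zeros in $[v,\infty)$, counted with multiplicity. Since $H(\infty)=-1$, $H$ is
positive just to the left of $v$. The residue is then negative, a contradiction.

The same argument applies to the moduli $v_1\ge v_2\ge\dots$ of the negative
coordinates, with $j\ge1$. In $(-\infty,-v]$, the numerator has $j-1$ zeros and
the denominator has $j+1$. So $H$ is negative just to the right of $-v$, and the
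residue is again negative. Thus, at every point of $\Omega$, all coordinates are
at most $1$, and no two of the same sign have a ratio in $(t,1/t)$.

Suppose that $v_{j+1}<tv_j$ in either list. Then $\pm v_{j+1}$ is a pole, so
dividing this coordinate by $Q$ gives another point of $\Omega$. Since
$t^2\le Q$, we have $v_{j+1}/Q<v_j/t$. The preceding paragraph now forces
$v_{j+1}/Q\le tv_j$. Repetition shows that $v_{j+1}\in tv_jQ^{\N_0}$.

If $x$ has no zero coordinate, these conditions say that $x$ lies in a lattice.
In general, they show that $x$ is a limit of lattice points. \qed

\subsection{Invariant integration by traces}

Let $\pi:\X\to\ld$ be admissible. It extends to a *-representation of the Ore
localization $\X_{\rm loc}$, with $\pi(K_i^2)=\epsilon_i\rho_i^2$. Put $a_j=E_j$
for $j\in J$ and $a_l=A$. These are elements of $\X_{\rm loc}$. Define
\[
A_i=\pi(a_i),\qquad B_i=\sigma_i\rho_i^{-1}A_i^*,\qquad\Gamma=\rho_{2\delta}^{-1}.
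\]

\begin{thl}\label{expand}
The formulas
\begin{equation}\label{act}
\begin{gathered}
K_i\ang g=\rho_ig\rho_i^{-1},\qquad E_i\ang g=A_ig-\rho_ig\rho_i^{-1}A_i,\\
F_i\ang g=B_ig\rho_i-q_i^2g\rho_iB_i
\end{gathered}
\end{equation}
make $\ld$ a $\U$-module *-algebra, and $\pi$ is equivariant.
\end{thl}
\pf Let $\tilde\U$ be the Hopf algebra with the generators of $\U$, subject only
to the commutation relations with the $K_i$. It maps to $\ld$ by
$(E_i,F_i,K_i)\mapsto(A_i,B_i,\rho_i)$, and \eqref{act} is the corresponding
adjoint action. So $\ld$ is a $\tilde\U$-module algebra. Compatibility with the
involution follows from
$(E_i\ang g)^*=-\sigma_iq_i^{-2}F_i\ang g^*$. In $\X_{\rm loc}$, we have
$E_i\ang f=a_if-(K_i\ang f)a_i$ for $f\in\X$, by (Q3) and Lemma \ref{inner}. Thus
$\pi$ is equivariant.

The Serre elements and the $[E_i,F_j]$, $i\ne j$, are skew-primitive in
$\tilde\U$. They act as zero once their images in $\ld$ vanish. Let $Y$ be a
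Serre polynomial in the $a_i$, of weight $\nu\ne0$. The Serre element acts as
zero on $\X$, which means that $K_\nu^{-1}Y$ commutes with $\X$ on $\cP$. Then
$K_\nu^{-1}Y(1)$ has weight $\nu$ and is annihilated by all $z_\beta^*$. So it is
zero, and $Y=0$. Hence the $A_i$ satisfy the Serre relations, and so do the $B_i$
by taking adjoints.

For $j\in J$ and $i\ne j$, the operator $F_j$ on $\cP$ commutes with $a_i$.
Therefore $a_j^*a_i=q^{(\alpha_i,\alpha_j)}a_ia_j^*$. Taking adjoints covers the
case $j=l$. This gives $[A_i,B_j]=0$ for $i\ne j$. Finally, \eqref{EE} and
$z^*z=Qzz^*+1-Q$ give
\[
[A_i,B_i]=(\epsilon_i'\rho_i-\rho_i^{-1})/(q_i-q_i^{-1}),
\]
where $\epsilon_j'=\epsilon_j$ for $j\in J$ and $\epsilon_l'=0$. In
$[E_i,F_i]\ang g=[A_i,B_i]g\rho_i-\rho_ig[A_i,B_i]$, the terms with $\epsilon_i'$
cancel. What remains is $(K_i-K_i^{-1})\ang g/(q_i-q_i^{-1})$. \qed

\begin{tht}\label{trace}
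Let $\pi$ be an admissible *-representation of $\X$, and let $\fA$ be an
O*-algebra containing $\pi(\X)$ and the $\rho_i^{\pm1}$. Then $\mathbb F(D)$ and
$\mathbb B_1(\fA)$ are $\U$-module *-algebras, and
$h(g)=\tr\overline{g\Gamma}$ is a positive invariant integral on both.
\end{tht}
\pf Given Lemma \ref{expand}, the argument is that of \cite{KW}. Both algebras
are $\fA$-bimodules and hence stable under \eqref{act}. The operator $\Gamma$
commutes with $\rho_i$, and
$\rho_i^{-1}A_i\Gamma=\Gamma A_i\rho_i^{-1}$, $\Gamma B_i=q_i^2B_i\Gamma$. By
cyclicity of the trace, $h(K_i\ang g)=h(g)$ and
$h(E_i\ang g)=h(F_i\ang g)=0$. Moreover,
$h(g^*g)=\tr\overline{g\Gamma g^*}\ge0$. \qed

\subsection{Classification of invariant integrals}

Define the algebra of {\it finite functions} by
\[
\cD=\bigoplus_{x\in\Omega}\X P_x\subset\mathcal L^+(M).
\]
For $f\in\X$, only finitely many $P_{x'}fP_x$ are non-zero when $x$ or $x'$ is
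fixed. Each has the form $\phi fP_x$ with an interpolating polynomial
$\phi\in\cZ$. Hence $\cD$ is a *-algebra and an $\X$-bimodule. By Lemma
\ref{sos},
\begin{equation}\label{faith}
fP_x=0\iff\omega_x(f^*f)=0,
\end{equation}
and $\cD$ acts in every *-representation of $\X$ in which $\cZ$ is
diagonalizable.

Let $x$ belong to a lattice $\Sigma$. By \eqref{edges} and \eqref{faith},
$P_{x'}zP_x$ and $P_{x'}z^*P_x$ vanish for $x'\notin\Sigma$. Since the $\omega_x$
are invariant, $\Uk$ acts unitarily on $M$ and commutes with the $P_x$. So the
same vanishing holds for all $z_\beta$ and $z_\beta^*$. Thus
$\cD_\Sigma=\bigoplus_{x\in\Sigma}\X P_x$ is an ideal and a direct summand of
$\cD$. For $\Sigma_0$, it is the algebra of finite functions of \cite{SV2}.

\begin{thl}\label{module}
The adjoint action of $\Uk$ and the formulas \eqref{El} make $\cD$ a $\U$-module
*-algebra.
\end{thl}
\pf The Leibniz rules and the compatibility with the involution can be read off
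from the formulas. It remains to check the relations of $\U$. Let $Y$ be a
polynomial in the generators which vanishes in $\U$, and let $x\in\Omega$. By
Proposition \ref{rad}(iv), $(Y\ang g)P_x$ depends only on finitely many of the
$gP_{x'}$, for $g\in\X+\cD$. Given $g\in\cD$, interpolation provides $f\in\X$
with $fP_{x'}=gP_{x'}$ for these $x'$. Then $(Y\ang g)P_x=(Y\ang f)P_x=0$, by
Lemma \ref{inner}. \qed

\begin{tht}\label{main}
For each lattice $\Sigma$, define a functional on $\cD$ by
\[
h_\Sigma(fP_x)=W(x)\,\omega_x(f)\quad(x\in\Sigma),\qquad
h_\Sigma(fP_x)=0\quad(x\notin\Sigma).
\]
\begin{enumerate}
\item[\rm(i)] $h_\Sigma$ is an invariant integral, and $h_\Sigma(g^*g)>0$ for
$0\ne g\in\cD_\Sigma$.
\item[\rm(ii)] Every invariant integral on $\cD$ equals
$\sum_\Sigma c_\Sigma h_\Sigma$ with unique $c_\Sigma\in\C$, the sum being finite
on each element. It is positive if and only if all $c_\Sigma\ge0$.
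\end{enumerate}
In particular, every invariant integral vanishes on $\X P_x$ if $x$ has a zero
coordinate.
\end{tht}
\pf A functional $h$ on $\cD$ is $\Uk$-invariant if and only if
$h(fP_x)=h(P_x)\omega_x(f)$ for all $f$ and $x$. By \eqref{El}, such an $h$ is
$E_l$-invariant if and only if
\begin{equation}\label{kms}
h(zg)=Q^{-1}h(gz),\qquad g\in\cD .
\end{equation}

(i): For $g=\sum f_xP_x$, we have
$h_\Sigma(g^*g)=\sum_{x\in\Sigma}W(x)\omega_x(f_x^*f_x)$. Strict positivity
follows from \eqref{faith}. The functional is hermitian, so invariance under
$F_l$ follows from invariance under $E_l$. It suffices to prove \eqref{kms} for
$g=P_xfP_{x'}$. Both sides vanish unless $x,x'\in\Sigma$ and $x'=T_ix$ for some
$i$. In that case, consider the elements
\[
\Lambda_x=\prod_{j\ne i}\frac{\p-\p(T_jx)}{\p(T_ix)-\p(T_jx)},\qquad
\Lambda_x'=\prod_{j\ne i}\frac{\p-\p(T_j^{-1}T_ix)}{\p(x)-\p(T_j^{-1}T_ix)}
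\]
of $\cZ$. The denominators are non-zero multiples of $x_i-x_j$ and $Qx_i-x_j$, so
they do not vanish. By Proposition \ref{rad}(iv),
$P_{x'}zP_x=\Lambda_xzP_x=P_{x'}z\Lambda_x'$. In view of \eqref{bal} and
\eqref{edges}, equation \eqref{kms} is equivalent to
\begin{equation}\label{rat}
u_i(x)\,\EE(z\Lambda_x'f)(T_ix)=Q^{-1}d_i(T_ix)\,\EE(f\Lambda_xz)(x).
\end{equation}
For fixed $f$, both sides are rational functions of $(x_1,\dots,x_r)$, regular at
the points under consideration. By \eqref{kms0} and Proposition \ref{rad}(ii),
\eqref{rat} holds at $x(\lambda)$ for all strictly decreasing $\lambda$. These
points are Zariski dense, so \eqref{rat} holds identically.

(ii): Let $h$ be an invariant integral. Inserting $g=P_xz^*P_{x'}$ into
\eqref{kms} gives
\begin{equation}\label{detail}
h(P_{x'})\,d(x',x)=h(P_x)\,u(x,x').
\end{equation}
By \eqref{bal} and \eqref{edges}, the ratio $h(P_x)/W(x)$ is therefore constant
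on each lattice. Now suppose that $x\in\Omega$ has exactly $n\ge1$ zero
coordinates. Comparing the residues at $w=0$ in \eqref{gd}, \eqref{gu} and
\eqref{meas}, we find
\[
d(x,x)=t^{1-n}\,\frac{1-t^n}{1-t},\qquad u(x,x)=Q^{-\kappa}\,\frac{1-t^n}{1-t}.
\]
These numbers differ, because $\kappa>a(n-1)/2$. So \eqref{detail} with $x'=x$
gives $h(P_x)=0$. By Theorem \ref{spec}, all points of $\Omega$ have now been
treated, and $h=\sum c_\Sigma h_\Sigma$. The statement on positivity follows
from (i). \qed

\section{Application: quantum $(n,1)$-matrix ball}

Let $r=1$, so that $Q=q^2$ and $l=n$. We use the generators $z_1,\dots,z_n$ of
\cite{KW} and write $y_j=1-\sum_{i\ge j}z_iz_i^*$ for the elements denoted there
by $Q_j$, with $y_{n+1}=1$. On $\cP$,
\[
x_1=y_1,\qquad K_j^2=y_jy_{j+1}^{-2}y_{j+2}\quad(j<n),\qquad K_n^2=y_1y_n .
\]
So the representations of \cite[Section 4.3]{KW} are admissible in our sense,
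with the operators $\rho_j$ defined there. Theorem \ref{trace} specializes to
\cite[Proposition 4.4]{KW}, with $\Gamma=|y_1|^{-n}|y_2\cdots y_n|$.

Fix $s\in[-1,-Q)$. For $1\le k\le n$, let $\pi_k$ be the irreducible
representation of the series $(n-k,0,k)$ of \cite[Proposition 4.1]{KW} with
parameter $\sqrt{-s}$. The joint spectrum of $y_1,\dots,y_n$ in $\pi_k$ is simple
and is described by
\[
y_j\in y_{j+1}Q^{\N_0}\quad(j>k),\qquad y_k\in sQ^{\Z},\qquad
y_j\in y_{j+1}Q^{-\N}\quad(j<k).
\]
On an eigenspace of $y_1$, the generators are bounded and $\Gamma$ is of trace
class. Hence $h_k(g)=\tr\overline{\pi_k(g)\Gamma}$ is defined on all of $\cD$.

\begin{thp}\label{ball}
A combination $\sum_kc_kh_k$ is invariant on $\cD$ if and only if
$c_1=\dots=c_n$. The sum $h_1+\dots+h_n$ is a positive multiple of
$h_{\Sigma_{1,s}}$.
\end{thp}
\pf Each $h_k$ is hermitian and invariant under the $K_i$. It is invariant under
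$E_n$ by cyclicity of the trace. It remains to test the elements
$(E_j\ang f)P_x$ with $j<n$ and $f$ of weight $-\alpha_j$. Such an $f$ equals
$z_{j+1}z_j^*$ times a polynomial in the $y_i$.

The operator $A_j$ is a multiple of $y_{j+1}^{-1}z_{j+1}^*z_j$. Using
$z_jz_j^*=y_{j+1}-y_j$ and $z_{j+1}^*z_{j+1}=y_{j+2}-Qy_{j+1}$, we get
$A_jf=y_{j+1}^{-1}R(y_{j+1})$. Here $R(w)$ is a polynomial, with coefficients
depending on the other $y_i$, which is divisible by $(y_{j+2}-Qw)(w-y_j)$. Since
$y_{j+1}A_j=Q^{-1}A_jy_{j+1}$ and $A_j$ commutes with the other $y_i$,
\[
E_j\ang f=A_jf-Q^{-1}fA_j=y_{j+1}^{-1}\big(R(y_{j+1})-R(y_{j+1}/Q)\big).
\]
Fix the other $y_i$ and sum over $w=y_{j+1}$ with the weight $|w|$ contained in
$\Gamma$. The sum telescopes. If $y_j$ and $y_{j+2}$ have the same sign, it
vanishes, because $R(y_j)=R(y_{j+2}/Q)=0$. If $y_j<0<y_{j+2}$, the values
$w\in y_{j+2}Q^{\N_0}$ belong to $\pi_j$ and contribute $c_jR(0)$. The values
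$w\in y_jQ^{\N}$ belong to $\pi_{j+1}$ and contribute $-c_{j+1}R(0)$.

So equal coefficients give an invariant functional. For $f=z_{j+1}z_j^*$, the
number $R(0)$ is a non-zero constant times $y_jy_{j+2}$ and thus has constant
sign. Hence $c_j=c_{j+1}$ is also necessary. The last assertion follows from
Theorem \ref{main}. \qed

\section{Concluding remarks}

Theorems \ref{trace} and \ref{main} describe integration on two scales. The first
works inside one representation and uses only the infinitesimal action. The
second concerns an algebra on which $\Uk$ acts locally finitely, so that the
compact quantum group itself acts. This is what makes uniqueness possible. In
rank one, Proposition \ref{ball} shows how the traces fit together along the
hypersurfaces $y_j=0$, $j>1$, which are not invariant.

For $r\ge2$ and $k\ge1$, we expect that $h_{\Sigma_{k,s}}$ is again a sum of
traces over irreducible admissible representations. We have not proved this, nor
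have we classified those representations; Theorem \ref{spec} determines only
their possible radial eigenvalues. Our finite functions have finite radial
support, so direct integrals over the parameter $s$ are not discussed.

\end{document}
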